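\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\ALG{\mathcal{A}}
\def\CCO{\textnormal{cc}_0\,}

\newtheoremstyle{remarkstyle}{}{}{}{}{\bf}{.}{ }{}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LEM}[THE]{Lemma}

\theoremstyle{remarkstyle}
\newtheorem{RM}[THE]{Remark}
\newtheorem*{DEF}{Definition}
\newtheorem*{AS}{Assumption}

\begin{document}

\title[A short proof of the formula for the $*$-product]{A short proof of Zaj\k{a}c's formula for the $*$-product of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hadamard product, analytic continuation, Runge domains, resolvent}
\subjclass[2020]{Primary: 32A05, 32D15}

\begin{abstract}
Let $0\in G\subset\CC^N$ be a Runge domain and let $0\in D\subset\CC^N$ be a non-decreasing union of bounded smooth linearly convex domains.
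Zaj\k{a}c expressed the $*$-product $D*G$ through the domain $h*G$ attached to the single multiplier $h(z)=(1-z_1-\ldots-z_N)^{-N}$, and for $N=2$ he described $h*G$ by a separation condition in the plane.
We give short proofs of both theorems in their full generality.
The hardest step, the maximality of the two-dimensional domain, originally relied on coherent sheaves, an extension theorem for subvarieties and the Oka--Weil theorem.
Here it follows from the identity principle applied to the resolvent of one element of a Banach algebra.
\end{abstract}

\maketitle

\section{Introduction}

Write $\OO_0$ for the space of germs of holomorphic functions at $0\in\CC^N$, and $\OO_{0,\Omega}$ for the subspace of those germs which extend holomorphically to a given domain $\Omega\ni 0$.
If $f,g\in\OO_0$ have Taylor coefficients $f_\alpha$ and $g_\alpha$, then their Hadamard product is the germ
$$(f*g)(z):=\sum_{\alpha\in\NN^N}f_\alpha g_\alpha z^\alpha.$$
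The question of how far $f*g$ can be continued goes back to Hadamard \cite{hadamard}; see \cite{muller} and the survey \cite{render} for one variable, and \cite{trybula}, \cite{zajac17}, \cite{zajac21} for several.
For domains $D$ and $G$ containing the origin, with $G$ Runge, one defines $D*G$ as the largest domain $\Omega\ni 0$ such that $f*g\in\OO_{0,\Omega}$ whenever $f\in\OO(D)$ and $g\in\OO(G)$.
The domain $\tau*G$ is defined in the same way, with the first factor being a fixed germ $\tau$.
The existence of these domains was proved in \cite[Proposition 4.1]{zajac17}; in the cases we need, it will also come out of our arguments.

In \cite{zajac21} Zaj\k{a}c proved two theorems which together determine $D*G$ in $\CC^2$ when $D$ is a non-decreasing union of bounded smooth linearly convex domains.
The first one (Theorem \ref{th_reduction} below) holds in every dimension and reduces the problem to finding $h*G$, where $h(z)=(1-z_1-\ldots-z_N)^{-N}$.
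The second one (Theorem \ref{th_planar}) describes $h*G$ for $N=2$ by the way in which $G$ meets certain conics.
The main difficulty is to show that $h*G$ is no larger than this description predicts.
In \cite{zajac21}, which contains the only proof known to us, this is done by showing that the union of a polynomially convex compact set and a suitable circle on the conic is polynomially convex.
That uses approximation of sections of coherent sheaves and Bungart's extension operator.
Test polynomials are then produced by Kallin's lemma and the Oka--Weil theorem.

We do not construct such polynomials.
Instead, from the functional $p\mapsto(h*p)(z)$ we obtain a holomorphic function of one variable which equals $1$ near $0$ and tends to $0$ at $\infty$.
Its singularities must separate these two points, and this is the required condition (Lemma \ref{lem_key}).
The rest of the proof is shortened by working with polynomials throughout.
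In particular, for the first theorem a finite geometric sum replaces the Oka--Weil theorem, and we need neither the Runge property of $h*G$ nor the behaviour of $D*G$ under exhaustions.
No result of \cite{zajac17} or \cite{zajac21} is used.

The statements and the conics are Zaj\k{a}c's.
So are the ideas of continuing $f*g$ by the Cauchy--Fantappi\`e formula and by an integral over the conic, and of approaching maximality through continuity estimates; in these parts we follow \cite{zajac21}.
The function in Lemma \ref{lem_key} is a version of the classical Cauchy transform of an analytic functional \cite{kothe}.
Localizing a functional to a subvariety whose ideal it annihilates is an idea from Martineau's theory of carriers \cite{martineau}, which we implement by a standard Banach algebra argument.
The problem of describing $h*G$ for $N\geq 3$, left open in \cite{zajac21}, is not treated here.

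\section{Preliminaries}

Let $\TT$ be the unit circle and $\CC_*:=\CC\setminus\{0\}$.
For $z,w\in\CC^N$ we put $z\bullet w:=\sum_j z_jw_j$ and $zw:=(z_1w_1,\ldots,z_Nw_N)$, and we extend the latter product to sets elementwise.
The symbols $\|f\|_A$, $\widehat K$ and $\CCO A$ stand for $\sup_A|f|$, the polynomial hull of $K$ and the component of $A$ containing $0$.
The letter $p$ always denotes a polynomial.
Thus for $\tau\in\OO_0$ the product $\tau*p$ is a polynomial and can be evaluated anywhere.

A \emph{Runge domain} is a domain of holomorphy $G$ such that polynomials are dense in $\OO(G)$.
Such a domain contains $\widehat K$ for each compact $K\subset G$; see \cite[Definition 2.7.1 and Theorem 2.7.3]{hormander}.
For Fr\'echet spaces we use the closed graph theorem and the fact that separately continuous bilinear maps are continuous \cite[Theorems 2.15 and 2.17]{rudin}.

\subsection{A criterion for analytic continuation}

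Given a Runge domain $G\ni 0$ and $\tau\in\OO_0$, let $S(\tau,G)$ be the union of all open sets $U\subset\CC^N$ for which there are a compact set $K\subset G$ and a constant $C$ with
\begin{equation}\label{eq_estimate}
\|\tau*p\|_U\leq C\|p\|_K\quad\text{for all }p.
\end{equation}
By a finite covering, an estimate of this form holds on every compact subset of $S(\tau,G)$.
The following lemma is routine; compare \cite[Proposition 4.1]{zajac17} and \cite[Section 3]{trybula}.

\begin{LEM}\label{lem_criterion}
A domain $\Omega\ni 0$ lies in $S(\tau,G)$ if and only if $\tau*g\in\OO_{0,\Omega}$ for all $g\in\OO(G)$.
Moreover, $0\in S(\tau,G)$, and hence
$$\tau*G=\CCO S(\tau,G).$$
\end{LEM}

\begin{proof}
Let $\Omega\subset S(\tau,G)$ and let polynomials $p_n$ tend to $g$ in $\OO(G)$.
By \eqref{eq_estimate}, the sequence $\tau*p_n$ is Cauchy in $\OO(\Omega)$, and its limit has the Taylor coefficients $\tau_\alpha g_\alpha$.
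Conversely, if all $\tau*g$ extend to $\Omega$, then the resulting operator $\OO(G)\to\OO(\Omega)$ has a closed graph, because Taylor coefficients are continuous functionals.
Its continuity gives \eqref{eq_estimate} for every $U\Subset\Omega$.

Finally, choose $r,M>0$ so that $|\tau_\alpha|\leq Mr^{-|\alpha|}$ and $G$ contains the polydisc $K=\{\max_j|z_j|\leq r\}$.
The Cauchy inequalities yield \eqref{eq_estimate} with $U=\{\max_j|z_j|<r^2/2\}$ and $C=2^NM$.
\end{proof}

\subsection{The Cauchy--Fantappi\`e formula}

Let $D'\ni 0$ be a bounded domain with smooth boundary, let $\varphi:\partial D'\to\CC^N$ be a smooth map with $w\bullet\varphi(w)=1$, and let $f$ be holomorphic near $\overline{D'}$.
Then, for $z$ close to $0$,
\begin{equation}\label{eq_CF}
f(z)=\int_{\partial D'}\frac{f(w)\,\omega_\varphi(w)}{(1-z\bullet\varphi(w))^N},
\end{equation}
where $\omega_\varphi=c_N\sum_j(-1)^{j-1}\varphi_j\bigl(\bigwedge_{k\neq j}d\varphi_k\bigr)\wedge dw_1\wedge\ldots\wedge dw_N$ and $c_N$ is a dimensional constant; see \cite[\S 3]{aizenberg}.

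\section{Reduction of $D*G$ to $h*G$}

This section contains the proof of \cite[Theorem 3.4]{zajac21}.

\begin{AS}
Here $N\geq 2$, the domains $D,G\subset\CC^N$ contain $0$, and $G$ is Runge.
\end{AS}

\begin{DEF}
Put
$$D^*:=\{\xi\in\CC^N:\xi\bullet w\neq 1\text{ for all }w\in D\}.$$
This set is closed because $D$ is open, and bounded because $D$ contains a ball about $0$.
For $\xi\in\CC^N$ let $h_\xi(w):=h(\xi w)=(1-\xi\bullet w)^{-N}$.
Then $h_\xi\in\OO(D)$ when $\xi\in D^*$, and
\begin{equation}\label{eq_dilation}
(h_\xi*p)(z)=(h*p)(\xi z),\quad \xi,z\in\CC^N.
\end{equation}
\end{DEF}

\begin{LEM}\label{lem_upper}
If $\Omega\ni 0$ is a domain and $f*g\in\OO_{0,\Omega}$ for all $f\in\OO(D)$ and $g\in\OO(G)$, then $D^*\Omega\subset h*G$.
\end{LEM}

\begin{proof}
It is enough to show that $\xi U\subset h*G$ for each $\xi\in D^*$ and each domain $U$ with $0\in U\Subset\Omega$.
The map $*:\OO(D)\times\OO(G)\to\OO(\Omega)$ is separately continuous by the closed graph theorem, hence continuous.
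So there are compact sets $L\subset D$, $K\subset G$ and a constant $C$ with
$$\|f*p\|_U\leq C\|f\|_L\|p\|_K\quad\text{for all }f\in\OO(D)\text{ and all }p.$$
Choose an open ball $B$ about $\xi$ such that for $\eta\in B$ the function
$$q_\eta(w):=\frac{(\eta-\xi)\bullet w}{1-\xi\bullet w},$$
which is holomorphic on $D$, satisfies $\|q_\eta\|_L\leq\frac12$.
Note that $h_\xi=h_\eta(1-q_\eta)^N$ near $0$.
Given $\eta\in B$ and $p$ of degree at most $n$, set
$$f:=h_\xi\,(1+q_\eta+\ldots+q_\eta^n)^N\in\OO(D).$$
Near the origin $f=h_\eta(1-q_\eta^{n+1})^N$, and $q_\eta(0)=0$, so $f*p=h_\eta*p$.
Also $\|f\|_L\leq 2^N\|h_\xi\|_L$.
By \eqref{eq_dilation} we get
$$\|h*p\|_{BU}\leq 2^NC\|h_\xi\|_L\|p\|_K\quad\text{for all }p.$$
The set $BU$ is connected and contains $0$.
It is open, since multiplication $\CC\times\CC\to\CC$ is an open map and so is any Cartesian power of it.
Hence $\xi U\subset BU\subset\CCO S(h,G)=h*G$.
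\end{proof}

\begin{DEF}
A domain is \emph{linearly convex} if its complement is a union of affine complex hyperplanes.
We write $D\in\mathcal{D}_N$ if $D$ is the union of a non-decreasing sequence of bounded linearly convex domains $D_n$ with smooth boundaries.
\end{DEF}

\begin{THE}[Zaj\k{a}c]\label{th_reduction}
For $D\in\mathcal{D}_N$ and every Runge domain $G\ni 0$,
$$D*G=\CCO\{z\in\CC^N:zD^*\subset h*G\}.$$
\end{THE}

\begin{proof}
Call the right-hand side $\Omega$.
It is a domain, as $D^*$ is compact, and by Lemma \ref{lem_upper} it contains every domain to which all the products $f*g$ extend.
By Lemma \ref{lem_criterion} it remains to prove, for a given $f\in\OO(D)$ and a closed ball $B\subset\Omega$, an estimate $\|f*p\|_B\leq C\|p\|_K$ with $K\subset G$ compact.

We may assume that all $D_n$ contain $0$.
The compact sets $D_n^*$ decrease to $D^*$, which lies in the open set $V:=\{\xi:\xi B\subset h*G\}$.
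Fix $n$ with $D_n^*\subset V$, let $\rho$ be a smooth defining function of $D_n$, and write $\rho'=(\partial\rho/\partial w_j)_{j=1}^N$.
A complex hyperplane through $w\in\partial D_n$ which misses $D_n$ must be the tangent one, $\{z:(z-w)\bullet\rho'(w)=0\}$.
By linear convexity, this hyperplane therefore misses $D_n$, and in particular the origin.
Thus the map
$$\varphi(w):=\frac{\rho'(w)}{w\bullet\rho'(w)}$$
is smooth near $\partial D_n$ and sends $\partial D_n$ into $D_n^*\subset V$.
For small $\varepsilon>0$ the domain $D':=\CCO\{\rho<-\varepsilon\}\Subset D$ has smooth boundary and $\varphi(\partial D')\subset V$.
Taking Taylor coefficients in \eqref{eq_CF} and using \eqref{eq_dilation}, we find that
$$(f*p)(z)=\int_{\partial D'}(h*p)(\varphi(w)z)\,f(w)\,\omega_\varphi(w),\quad z\in\CC^N.$$
So $\|f*p\|_B\leq C'\|h*p\|_X$, where $X:=\varphi(\partial D')B$ and $C'$ does not depend on $p$.
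Since $X$ is a compact subset of $h*G\subset S(h,G)$, the required estimate follows.
\end{proof}

\section{Description of $h*G$ in dimension two}

We turn to the proof of \cite[Theorem 4.1]{zajac21}.

\begin{AS}
From now on $G\subset\CC^2$ is a Runge domain containing $0$, and
$$h(z)=(1-z_1-z_2)^{-2}=\sum_{j,k\geq 0}(j+k+1)\binom{j+k}{k}z_1^jz_2^k.$$
\end{AS}

\begin{DEF}
An open set $U\subset\CC_*$ \emph{separates $0$ and $\infty$} if it contains a loop with winding number $1$ about $0$.
Such a loop can be chosen piecewise smooth.
For $z\in\CC^2$ let
$$I_z(\zeta):=\bigl(z_1(1+\zeta),\,z_2(1+\zeta^{-1})\bigr),\quad\zeta\in\CC_*.$$
\end{DEF}

\begin{THE}[Zaj\k{a}c]\label{th_planar}
For every Runge domain $0\in G\subset\CC^2$,
$$h*G=\CCO\{z\in\CC^2:I_z^{-1}(G)\text{ separates }0\text{ and }\infty\}.$$
\end{THE}

\begin{RM}\label{rm_plane}
We recall a familiar fact: an open set $U\subset\CC_*$ separates $0$ and $\infty$ if it contains a compact set $\Sigma$ for which $W:=\CCO(\CC\setminus\Sigma)$ is bounded.
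Indeed, take a square grid whose lines avoid $0$, so fine that all closed squares meeting $\Sigma$ lie in $U$, and add up the oriented boundaries of the squares meeting $\overline W$.
An edge which does not cancel misses $\overline W$, so its square meets $\partial W\subset\Sigma$.
The sum is thus a cycle in $U$ with winding number $1$ about $0$.
It splits into simple closed polygons, and one of them has winding number $1$.
\end{RM}

Let $E:=w_1\,\partial/\partial w_1+w_2\,\partial/\partial w_2$.
The next formula is a symmetric variant of \cite[Lemma 4.6]{zajac21}.

\begin{LEM}\label{lem_formula}
If $\gamma$ is a piecewise smooth loop in $\CC_*$ with winding number $1$ about $0$, then
$$(h*p)(z)=\frac{1}{2\pi i}\int_\gamma(p+Ep)(I_z(\zeta))\,\frac{d\zeta}{\zeta},\quad z\in\CC^2.$$
\end{LEM}

\begin{proof}
For $p=w_1^jw_2^k$ the right-hand side is the constant term in $\zeta$ of $(j+k+1)z_1^jz_2^k(1+\zeta)^{j+k}\zeta^{-k}$, which is $(j+k+1)\binom{j+k}{k}z_1^jz_2^k$.
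\end{proof}

The following lemma is the main point of this paper.

\begin{LEM}\label{lem_key}
Let $z\in\CC^2$ and $\ell(p):=(h*p)(z)$.
If there are a compact set $K\subset G$ and a constant $C$ such that $|\ell(p)|\leq C\|p\|_K$ for all $p$, then $I_z^{-1}(G)$ separates $0$ and $\infty$.
\end{LEM}

\begin{proof}
As $\widehat K\subset G$, we may assume that $K=\widehat K$.

\smallskip
\textsc{Case 1:} $z_1z_2\neq 0$.

\smallskip
In the affine coordinates $u:=w_1/z_1-1$, $v:=w_2/z_2-1$ the point $I_z(\zeta)$ becomes $(\zeta,\zeta^{-1})$.
Hence $\Sigma:=I_z^{-1}(K)$ is a compact subset of $\CC_*$, and the polynomial $\mu:=uv-1$ vanishes on $I_z(\CC_*)$.
From $Eu=u+1$ and $Ev=v+1$ we get $E\mu=u+2uv+v$.
So, by Lemma \ref{lem_formula} and the Leibniz rule,
$$\lambda(p):=\ell(\mu p)=\frac{1}{2\pi i}\int_\TT(\zeta+2+\zeta^{-1})\,p(I_z(\zeta))\,\frac{d\zeta}{\zeta}.$$
In particular, $\lambda$ vanishes on the multiples of $\mu$, and
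\begin{equation}\label{eq_moments}
\lambda(v)=1,\qquad\lambda(v^n)=0\quad\text{for }n\geq 2.
\end{equation}
Let $P(K)$ be the closure of the polynomials in the algebra of continuous functions on $K$.
Since $|\lambda(p)|\leq C\|\mu\|_K\|p\|_K$, we can regard $\lambda$ as a continuous functional on the commutative Banach algebra
$$\ALG:=P(K)\big/\,\overline{\mu P(K)}.$$
This algebra is non-zero by \eqref{eq_moments}, and $uv=1$ in it.

We claim that $u-t$ is invertible in $\ALG$ for every $t\in\CC\setminus\Sigma$.
For $t=0$ the inverse is $v$.
For $t\neq 0$ we have $I_z(t)\notin\widehat K$, so there is a polynomial $q$ with $q(I_z(t))=1$ and $\|q\|_K<1$.
By the geometric series, $1-q$ is invertible in $P(K)$, hence in $\ALG$.
As $1-q$ vanishes at $I_z(t)$, it is a combination of $u-t$ and $v-t^{-1}$ with polynomial coefficients.
But $v-t^{-1}=-t^{-1}v(u-t)$ in $\ALG$.
Thus $u-t$ divides an invertible element, and the claim follows.

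The resolvent of an element of a Banach algebra is holomorphic and tends to $0$ at infinity.
The same is therefore true of the function
$$F(t):=\lambda\bigl((u-t)^{-1}\bigr),\quad t\in\CC\setminus\Sigma.$$
For small $|t|$ we have $(u-t)^{-1}=\sum_{n\geq 0}t^nv^{n+1}$, so $F(t)=1$ by \eqref{eq_moments}.
By the identity principle $F\equiv 1$ on $\CCO(\CC\setminus\Sigma)$, and so this component is bounded.
Since $\Sigma\subset I_z^{-1}(G)$, Remark \ref{rm_plane} applies.

\smallskip
\textsc{Case 2:} $z_1z_2=0$.

\smallskip
If $z=0$, then $I_z^{-1}(G)=\CC_*$.
Let $z=(z_1,0)$ with $z_1\neq 0$, and define $u$ as before.
Now $I_z$ extends holomorphically to $\CC$ with $I_z(0)=z$, so Lemma \ref{lem_formula} gives $\ell(p)=(p+Ep)(z)$.
As $u(z)=0$ and $(Eu)(z)=1$, we have
$$|p(z)|^n=|\ell(up^n)|\leq C\|u\|_K\|p\|_K^n,\quad n\geq 1.$$
Taking $n$-th roots and letting $n\to\infty$, we see that $z\in\widehat K\subset G$.
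Hence $I_z^{-1}(G)$ contains all small circles about $0$.
For $z=(0,z_2)$ the same argument works with $v$ and large circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_planar}]
By Lemma \ref{lem_criterion} it suffices to show that $a\in S(h,G)$ if and only if $I_a^{-1}(G)$ separates $0$ and $\infty$.
Necessity follows from Lemma \ref{lem_key}.
For sufficiency, take a piecewise smooth loop $\gamma:\TT\to I_a^{-1}(G)$ with winding number $1$.
If $B$ is a small closed ball about $a$, then $X:=\bigcup_{z\in B}I_z(\gamma(\TT))$ is a compact subset of $G$.
Let $K\subset G$ be a compact neighbourhood of $X$.
Lemma \ref{lem_formula} and the Cauchy inequalities give
$$\|h*p\|_B\leq C\|p+Ep\|_X\leq C'\|p\|_K$$
with constants independent of $p$.
Thus $a\in S(h,G)$.
\end{proof}

\begin{RM}
If $U\ni 0$ is connected, then so is $\xi U$, and hence $\xi U$ lies in $S(h,G)$ exactly when it lies in $h*G$.
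The two theorems therefore combine into the formula
$$D*G=\CCO\{z\in\CC^2:I_{\xi z}^{-1}(G)\text{ separates }0\text{ and }\infty\text{ for all }\xi\in D^*\},$$
valid for every $D\in\mathcal{D}_2$ and every Runge domain $G\subset\CC^2$, both containing $0$.
\end{RM}

\end{document}
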